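\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}^\star}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\tu}{\bigtriangleup}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Ends of countable groups]{A short proof of the alternative for ends of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; secondary 06E15, 22D05}

\begin{abstract}
Cornulier showed that a non-metrizable space of ends of a countable group always surjects continuously onto $\beta\N$. We give a shorter proof, valid for all actions of countable groups: the required almost invariant function just lists the members of a diagonal sequence of subsets that contain a given point. The argument also applies to arbitrary metric spaces.

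Independently, we give direct proofs of two of his results on locally compact groups: an infinite space of ends is perfect, and Holt's one-end theorem holds in this setting.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group has a metrizable space of ends. For a countable group this can fail, and Cornulier \cite{Cor} discovered that it then fails in a strong way: the space maps onto the Stone-\v Cech compactification $\beta\N$. The main purpose of this note is to simplify the proof of this alternative. The reader who only wants that proof needs \S\ref{s_prel} and the proof of Theorem \ref{t_sets}, and nothing else.

\subsection{Background}

The theory of ends of finitely generated groups goes back to Freudenthal \cite{Fr} and Hopf \cite{Hop}. Specker \cite{Sp} removed the finiteness assumption as follows. A subset $A$ of a group $G$ is {\bf commensurated} if $gA\tu A$ is finite for each $g\in G$. Taken modulo finite sets, these subsets form a Boolean algebra, whose Stone space is the {\bf space of ends} $\EE(G)$.

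More generally, a function $f$ from $G$ to any set is {\bf almost invariant} if each $g\in G$ satisfies $f(gx)=f(x)$ for all but finitely many $x$. Following \cite{Cor}, the group is {\bf tamely-ended} if no such function takes infinitely many values. Banakh and Protasov \cite{BP} study a related boundedness property of coarse spaces.

\subsection{Results for countable groups}

Here is the alternative.

\begin{thm}[Cornulier; see Theorem \ref{t_sets}]\label{t_main}
For a countable group $G$, the three conditions below are equivalent:
\begin{enumerate}
\item $\EE(G)$ is metrizable;
\item $\beta\N$ is not a continuous image of $\EE(G)$;
\item $G$ is tamely-ended.
\end{enumerate}
\end{thm}

We prove it in the stronger form \cite[Theorem 3.1]{Cor}, which concerns all $G$-sets. The substance of the theorem is to turn uncountably many commensurated subsets into one almost invariant function with infinite image.

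The original proof, which is the only one I know of, reduces to a transitive action with a base point and exhausts $G$ by finitely generated subgroups $G_n$. It finds $G_n$-invariant integer-valued functions in the kernels of coboundary homomorphisms. It then normalizes and weights them, so that their sum is both well defined and unbounded.

Our function is
\[x\longmapsto\{n: x\in A_n\},\]
where the $A_n$ are distinct commensurated subsets chosen by the usual diagonal procedure. It is always well defined, and its image is infinite just because the $A_n$ are distinct. So the reduction to one orbit, the base point, the subgroups, the kernels, the normalization and the series are all unnecessary. From \cite{Cor} we retain the observation that $gA\tu A$ has only countably many possible values, and the routine uses of Stone duality. Since the group law is no longer used in the construction, the dichotomy extends to all metric spaces (Remark \ref{r_metric}); the coarse version in \cite[\S 3]{Cor} assumes bounded geometry.

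\subsection{Complements for locally compact groups}

Two further theorems of \cite{Cor} have short self-contained proofs. Neither is used for Theorem \ref{t_main}. The relevant definitions are recalled in \S\ref{s_perfect}.

\begin{thm}[{\cite[Theorems 1.14 and 1.25]{Cor}}; see \S\ref{s_perfect}]\label{t_perfect}
If a locally compact group has at least three ends, then none of its ends is isolated.
\end{thm}

The proof in \cite{Cor} appeals to theorems of Holt, Protasov and Abels, and to the minimality of the action on ends, obtained there from Stallings' theorem. Focal groups require an additional discussion. We use none of these, only the classical translation argument of Freudenthal and Hopf and a function introduced by Scott and Sonneborn \cite{ScS}. Ma and Dydak \cite{MD} use a similar translation argument to show that a countable group with at least three ends has infinitely many.

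A locally compact group is {\bf regionally elliptic} if every compact subset lies in a compact open subgroup. For a discrete group, this is local finiteness.

\begin{thm}[{Holt \cite{Hol} for discrete groups, \cite[Theorem 1.26]{Cor} in general}; see \S\ref{s_holt}]\label{t_holt}
A regionally elliptic locally compact group that is not $\sigma$-compact has exactly one end.
\end{thm}

The proofs in \cite{Hol,Cor} and in the recent exposition \cite{AR} rest on Holt's connectivity lemma for coset graphs. We keep their first step, the choice of a suitable subgroup $H$, and replace the remainder by a dimension count. This count is a variant of the averaging argument for uncertainty inequalities in finite groups, for which see \cite{Mes,GGI}. The idea of using dimension here was suggested by the work of Peterson and Thom on $\ell^2$-cocycles of amenable groups \cite[Theorem 2.5]{PT}.

\section{Preliminaries}\label{s_prel}

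Let $G$ be a group and $X$ a $G$-set. For $g\in G$ and a function $f$ from $X$ to any set, put
\[\partial_gf=\{x\in X: f(gx)\neq f(x)\}.\]
For $A\subset X$, write $\partial_gA=\partial_g\mathbf{1}_A=A\tu g^{-1}A$. The function $f$ is {\bf almost invariant}, or the subset $A$ is {\bf commensurated}, if these sets are finite for all $g$. The $G$-set $X$ is {\bf tamely-ended} if its almost invariant functions all have finite image.

The commensurated subsets form a Boolean algebra $\PP_{(G)}(X)$, whose Stone space is the {\bf end compactification} of $X$. Its quotient by the finite subsets is denoted by $\PP^\star_G(X)$. The Stone space of this quotient is the {\bf space of ends} $\EE(X)$.

We use three standard facts on Stone duality. A Stone space is metrizable if and only if its Boolean algebra is countable. Embeddings of Boolean algebras correspond to continuous surjections in the opposite direction. The Stone space of the power set $\PP(\N)$ is $\beta\N$.

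\section{The alternative for $G$-sets}\label{s_alt}

Theorem \ref{t_main} follows from the case $X=G$ of the next statement.

\begin{thm}\label{t_sets}
If $G$ is a countable group, the conditions below are equivalent for every $G$-set $X$:
\begin{enumerate}
\item\label{i1} $\EE(X)$ is not metrizable;
\item\label{i2} $\beta\N$ embeds as a closed subset of $\EE(X)$;
\item\label{i3} $\beta\N$ is a continuous image of $\EE(X)$;
\item\label{i4} $\beta\N$ is a continuous image of the end compactification of $X$;
\item\label{i5} $X$ is not tamely-ended.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{i5}) implies (\ref{i3}) and (\ref{i4}). Take an almost invariant function with infinite image, and compose it with a map from this image onto $\N$ whose fibers are all infinite. The result is an almost invariant function $f:X\to\N$ whose fibers are all infinite. Hence $J\mapsto f^{-1}(J)$ embeds $\PP(\N)$ both into $\PP^\star_G(X)$ and into $\PP_{(G)}(X)$.

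(\ref{i3}) implies (\ref{i2}). Let $p:\EE(X)\to\beta\N$ be a continuous surjection. A section of $p$ over $\N$ extends continuously to $\beta\N$. By density the extension is still a section, hence a closed embedding.

(\ref{i2}) implies (\ref{i1}), since $\beta\N$ is not metrizable.

\smallskip
Each of (\ref{i1}) and (\ref{i4}) implies (\ref{i5}). Under either assumption, $\UU_0=\PP_{(G)}(X)$ is uncountable. If $X$ is uncountable, the invariant function $x\mapsto Gx$ has infinite image. So let $X$ be countable, and write $G=\{g_1,g_2,\dots\}$.

As $X$ has only countably many finite subsets, we can successively choose uncountable families $\UU_0\supset\UU_1\supset\UU_2\supset\cdots$ such that $A\mapsto\partial_{g_k}A$ is constant on $\UU_k$. Pick pairwise distinct $A_n\in\UU_n$ for $n\ge1$, and set
\begin{equation}\label{e_f}
f(x)=\{n: x\in A_n\}.
\end{equation}
Each of the infinitely many sets $A_n$ is a union of fibers of $f$, so $f$ has infinite image. For every $k$ we have $\partial_{g_k}A_n=\partial_{g_k}A_k$ whenever $n\ge k$, so
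\[\partial_{g_k}f=\bigcup_{n\ge1}\partial_{g_k}A_n=\bigcup_{n=1}^{k}\partial_{g_k}A_n\]
is finite. Thus $f$ is almost invariant.
\end{proof}

\begin{rem}
The necessary condition for metrizability that Cornulier extracts from his proof \cite[Theorem 3.2]{Cor} also follows from (\ref{e_f}). Let $X$ be tamely-ended, and let $\mathcal{B}_n$ consist of the commensurated subsets fixed by $g_1,\dots,g_n$. If every $\mathcal{B}_n$ were infinite, we could pick distinct $A_n\in\mathcal{B}_n$, and (\ref{e_f}) would contradict tameness. So the decreasing sequence $(\mathcal{B}_n)$ is eventually finite, hence stationary. That is, for large $n$, a commensurated subset fixed by $g_1,\dots,g_n$ is fixed by $G$.
\end{rem}

\begin{rem}\label{r_metric}
Let $X$ be any metric space. Define $\partial_kf$ as the set of $x$ such that $f$ is not constant on the $k$-ball around $x$, and call $f$ almost invariant if every $\partial_kf$ is bounded. The space of ends (or binary corona) of $X$ is the Stone space of the algebra of almost invariant subsets modulo bounded ones. If it is not metrizable, then it maps continuously onto $\beta\N$.

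Indeed, start from an uncountable family $\UU_0$ of almost invariant subsets that are pairwise distinct modulo bounded sets. Choose $\UU_k\subset\UU_{k-1}$ uncountable so that the sets $\partial_kA$, for $A\in\UU_k$, lie in a single ball, and pick distinct $A_n\in\UU_n$. Then the function (\ref{e_f}) is almost invariant. The $A_n$ remain distinct outside any bounded set, so $f$ takes infinitely many values there. Hence $f$ takes distinct values along some sequence $x_j\to\infty$. Compose $f$ with a map to $\N$ that takes each value at infinitely many of the $f(x_j)$. All fibers are now unbounded, and taking inverse images embeds $\PP(\N)$ into the algebra.
\end{rem}

\section{Splitting commensurated subsets: proof of Theorem \ref{t_perfect}}\label{s_perfect}

From now on $G$ is a locally compact group. A subset is {\bf bounded} if its closure is compact, and {\bf $\sigma$-bounded} if it is a countable union of bounded subsets. For $S\subset G$ write $\partial_Sf=\bigcup_{s\in S}\partial_sf$, where $G$ acts on itself on the left. A function $f$ on $G$ is now called {\bf almost invariant} if $\partial_Sf$ is bounded for every compact $S$. A subset $A$ is {\bf commensurated} if $\mathbf{1}_A$ is almost invariant, or equivalently if $SA\sm A$ is bounded for every compact $S$. The {\bf space of ends} is the Stone space of the algebra of commensurated subsets modulo bounded ones.

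Right translates of commensurated subsets are commensurated, because $\partial_S(Ag)=(\partial_SA)g$. Also, every unbounded set has a countable unbounded subset: fix a compact neighborhood $U$ of $1$, and pick each point $a_n$ outside $\bigcup_{i<n}Ua_i$. Hence, given finitely many unbounded sets, some open $\sigma$-compact subgroup has unbounded intersection with each of them.

\begin{proof}[Proof of Theorem \ref{t_perfect}]
By assumption, $G$ is partitioned into three unbounded commensurated subsets $B_1,B_2,B_3$. Let $A$ be an unbounded commensurated subset. We need a commensurated subset $B$ that splits $A$, in the sense that $A\cap B$ and $A\sm B$ are both unbounded.

\smallskip
\emph{Case 1: $G$ is not $\sigma$-compact.} Choose an open $\sigma$-compact subgroup $L$ such that $B_1\cap L$ and $B_2\cap L$ are unbounded. The set $\partial_LA$ is $\sigma$-bounded. The set $A$ is not: otherwise there would exist $k\notin AA^{-1}$, and $A\subset\partial_kA$ would be bounded. So there exists $g\in A\sm\partial_LA$. Then $Lg\subset A$, and $B_1g$ splits $A$.

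\smallskip
\emph{Case 2: $G$ is $\sigma$-compact and regionally elliptic.} Write $G$ as an increasing union of compact open subgroups $G_n$, and put $\ell(x)=\min\{n:x\in G_n\}$, as in \cite{ScS}. Since $\partial_{G_n}\ell\subset G_n$, the function $\ell$ is almost invariant. A set is bounded exactly when its image under $\ell$ is finite. So if we partition $\ell(A)$ into two infinite sets $J$ and $J'$, then $\ell^{-1}(J)$ splits $A$.

\smallskip
\emph{Case 3: $G$ is not regionally elliptic.} We first pass to a compactly generated subgroup, as in \cite[\S 6]{Cor}. Some compact symmetric neighborhood $T$ of $1$ generates an unbounded subgroup $H$. Suppose that a commensurated set $C$ has bounded intersection with every coset $Hx$. Then each coset meeting $C$ also meets its complement, and so meets $\partial_TC$. Only finitely many cosets meet this bounded set, so $C$ is bounded. Consequently each of $A,B_1,B_2,B_3$ has unbounded intersection with some coset $Hx$. Adding finitely many elements to $T$, we obtain a compact symmetric neighborhood $S$ of $1$ such that $L=\langle S\rangle$ has unbounded intersection with all four sets.

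View $L$ as a graph with edges $\{x,sx\}$, $s\in S$. Right translations by elements of $L$ are automorphisms. For large $n$, the connected set $D=S^n$ contains $L\cap\partial_SA$ and each $L\cap\partial_SB_i$. Choose $g\in(A\cap L)\sm D^{-1}D$. Then $Dg$ is connected, contains $g$ and misses $D$, so $Dg\subset A$.

The set $Z=D\cup(L\sm A)$ is connected, since a path from $L\sm A$ to $1$ cannot enter $A$ before reaching $D$. It misses $Dg$, which contains each $L\cap\partial_S(B_ig)$. Hence $Z$ lies in a single $B_ig$, say $B_3g$. Therefore $A$ contains $(B_1\cap L)g$ and $(B_2\cap L)g$, and $B_1g$ splits $A$.
\end{proof}

\section{Holt's theorem by a dimension count}\label{s_holt}

\begin{proof}[Proof of Theorem \ref{t_holt}]
Since $G$ is not compact, it has at least one end. Suppose that it has more, so that some almost invariant $f:G\to\Z/2\Z$ has two unbounded fibers. Take an open $\sigma$-compact subgroup $H_0$ having unbounded intersection with both, and let $H_{j+1}$ be generated by $H_j\cup\partial_{H_j}f$. Then $H=\bigcup_jH_j$ is an open $\sigma$-compact subgroup containing $\partial_Hf$. So the function $f'$, equal to $0$ on $H$ and to $f$ elsewhere, is left $H$-invariant.

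Fix $k\in G\sm H$ and put
\[u(x)=f'(kx)-f'(x).\]
For $x\in H$ we have $u(x)=f(kx)$. Moreover $u$ vanishes outside $H\cup k^{-1}H\cup\partial_kf$, hence outside a union $E$ of finitely many, say $m$, left cosets of $H$. The translates $u_h(x)=u(xh)$, for $h\in H$, also vanish outside $E$.

We claim that there are at most $2^m$ such translates. Let $u_{h_1},\dots,u_{h_r}$ be distinct. Choose a compact open subgroup $Q$ containing $k,h_1,\dots,h_r$, and large enough that the restrictions of these translates to $Q$ are distinct. Put $P=Q\cap H$ and $n=[Q:P]<\infty$. Let $V$ be the space of functions on $Q$ of the form $x\mapsto v(kx)-v(x)$, where $v:Q\to\Z/2\Z$ is left $P$-invariant. It has dimension at most $n$, is stable under right translations, and contains each $u_{h_i}|_Q$.

There is thus a set $I\subset Q$ with $|I|\le n$ such that elements of $V$ are determined by their values on $I$. By stability, the same holds for $Ig$, for each $g\in Q$. At most $m$ left cosets of $P$ in $Q$ meet $E$. So, as $g$ runs over representatives of the $n$ cosets $gP$, each $x\in I$ satisfies $xg\in E$ at most $m$ times. It follows that $|Ig\cap E|\le m|I|/n\le m$ for some $g$. The functions $u_{h_i}|_Q$ are determined by their values on $Ig\cap E$, whence $r\le2^m$, as claimed.

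By the claim, the subgroup $N=\{y\in H:u_y=u\}$ has finite index in $H$, and hence is unbounded. Given $h\in H$, choose $y\in N$ outside the bounded set $\partial_{kh}f\cup\partial_kf$. Then
\[f(kh)=u(h)=u(hy)=f(khy)=f(ky)=u(y)=u(1).\]
So $f$ is constant on $H\sm\partial_kf$, contrary to the choice of $H_0$.
\end{proof}

\begin{thebibliography}{GGI}

\bibitem[AR]{AR} H. Al-Rasheed. A coarse-geometric interpretation of Holt's one-end theorem. arXiv:2607.25846 (2026).

\bibitem[BP]{BP} T. Banakh, I. Protasov. Functional boundedness of balleans. arXiv:1810.12124 (2018).

\bibitem[Cor]{Cor} Y. Cornulier. On the space of ends of infinitely generated groups. Topology Appl. 263 (2019), 279--298. arXiv:1901.11073.

\bibitem[Fr]{Fr} H. Freudenthal. \"Uber die Enden diskreter R\"aume und Gruppen. Comment. Math. Helv. 17 (1945), 1--38.

\bibitem[GGI]{GGI} D. Goldstein, R. M. Guralnick, I. M. Isaacs. Inequalities for finite group permutation modules. Trans. Amer. Math. Soc. 357 (2005), 4017--4042.

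\bibitem[Hol]{Hol} D. F. Holt. Uncountable locally finite groups have one end. Bull. London Math. Soc. 13 (1981), 557--560.

\bibitem[Hop]{Hop} H. Hopf. Enden offener R\"aume und unendliche diskontinuierliche Gruppen. Comment. Math. Helv. 16 (1944), 81--100.

\bibitem[MD]{MD} Y. Ma, J. Dydak. Coarse Freudenthal compactification and ends of groups. arXiv:2102.05002 (2021).

\bibitem[Mes]{Mes} R. Meshulam. An uncertainty inequality for groups of order $pq$. European J. Combin. 13 (1992), 401--407.

\bibitem[PT]{PT} J. Peterson, A. Thom. Group cocycles and the ring of affiliated operators. Invent. Math. 185 (2011), 561--592.

\bibitem[ScS]{ScS} W. R. Scott, L. M. Sonneborn. Translations of infinite subsets of a group. Colloq. Math. 10 (1963), 217--220.

\bibitem[Sp]{Sp} E. Specker. Endenverb\"ande von R\"aumen und Gruppen. Math. Ann. 122 (1950), 167--174.

\end{thebibliography}

\end{document}
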